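\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{{\bf e}}
\title{Particle with torsion on null-curves:\\ quantum spectrum in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We quantize the particle whose Lagrangian is linear in the torsion of a light-like curve, in Minkowski space of any dimension $D\geq3$. We show that its massive sector is governed by a self-adjoint matrix Schr\"odinger operator with a hidden symmetry, and find which spins occur and how many particles carry each of them. These particles are bound states rather than resonances: the light ones form explicit geometric towers, while the heaviest lie on a cubic Regge trajectory.
\end{abstract}

\section{Introduction}

A classical particle can be given spin either by adding internal coordinates, or by letting its Lagrangian depend on the curvatures of the worldline. In the second case masses and spins are not put in by hand, and have to be found by quantization. The Lagrangian proportional to the first curvature gives a massless particle with helicity \cite{P1}. The torsion term found by Polyakov in three dimensions \cite{Pol} gives a spectrum of Majorana type \cite{P2}.

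On light-like (null) curves the length is replaced by the pseudo-arc $d\sigma=(-\ddot{\bf x}^2)^{1/4}du$. Nersessian and Ramos showed that the action $2c\int d\sigma$ describes, in three and four dimensions, particles whose mass is inversely proportional to their spin \cite{NR}. The next action of this kind is
\begin{equation}
{\cal S}=2c\int(\epsilon+K)\,d\sigma,\qquad 2K=(d^3{\bf x}/d\sigma^3)^2,
\label{action}
\end{equation}
where $K$ is the torsion. Nersessian, Manvelyan and M\"uller-Kirsten \cite{NMM} reduced it for $D=3$, at fixed mass $m$ and spin $s$, to the constraint
\begin{equation}
\pi_q^2+q^3-2\epsilon q^2+\frac{ms}{c^2}q+\frac{m^2}{c^2}=0 .
\label{cubic}
\end{equation}
From the shape of the cubic potential they concluded that the system has resonance-like levels.

The three-dimensional trajectories were later found in elliptic functions \cite{FGL1,GM}, and the four-dimensional equations of motion were also integrated \cite{FGL2,ABCR}. Recently Azad, Loran and Nersessian \cite{ALN} extended the three-dimensional Hamiltonian analysis to arbitrary functions of $K$. For the action (\ref{action}) they noticed that the sign of $q$ on a massive solution is the sign of the energy, and that the unbounded solutions are incomplete in $\sigma$. These results are classical. To our knowledge, the quantum spectrum of (\ref{action}) has not been found in any dimension.

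Here we quantize the system for all $D\geq3$ and study its massive sector. We set $\hbar=1$ and $c>0$ (changing the sign of the action reverses all momenta). In the rest frame ${\bf p}=(m,\vec 0)$, where $m$ may have either sign, and we denote
\begin{equation}
\mu=8c^2m,\qquad E=8c^2\epsilon .
\end{equation}
For $D=3$ the spin $s$ is any real number. For $D\geq4$ we take single-valued wave functions, and the spin turns out to be an integer weight $(s_1,s_2,0,\ldots,0)$ of $SO(D-1)$, with $s_2$ absent for $D=4$. We prove the following properties.
\begin{itemize}
\item At fixed spin the mass operator is essentially self-adjoint. Its spectrum is continuous for $m<0$ and purely discrete for $m>0$. The discrete levels are particles of zero width.
\item For $D\geq4$ there is an additional conserved operator, which splits the matrix wave equation into problems of second order.
\item For $D\geq4$ particles of a given spin exist if and only if $E+(s_1+D/2-2)^2>0$, and then there are infinitely many. For $D=3$ there are infinitely many if $E>0$. If $E\leq0$, there is exactly one for each integer $n$ with $0\leq n<-s-\frac12-\sqrt{-E}$.
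\item All but finitely many masses of a given spin belong to asymptotically geometric sequences, whose ratios and prefactors are given by (\ref{tower})--(\ref{delta3}).
\item The largest mass grows as $4\,({\rm Spin})^3/27c^2$ in every dimension.
\end{itemize}

We end this section by fixing our description of null-curves. We use a moving frame $(\e_\pm,\e_i)$, $i,j=1,\ldots,D-2$, with
\begin{equation}
\e_\pm^2=\e_\pm\e_i=0,\qquad \e_+\e_-=1,\qquad \e_i\e_j=-\delta_{ij}.
\end{equation}
Only the first three Frenet equations \cite{Bon} will be needed,
\begin{equation}
{\bf x}'=\e_+,\qquad \e_+'=\e_1,\qquad \e_1'=K\e_++\e_-,
\label{frenet}
\end{equation}
where $'=d/d\sigma$. The vectors $\e_a$, $a,b=2,\ldots,D-2$, complete the frame in an arbitrary way. We take $\e_+$ future-directed and the frame positively oriented, so that it is an element of the connected Lorentz group. (For $D=3$ the other orientation gives the mirror image of the system.) The left-invariant forms of this group are
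\begin{equation}
\alpha=\e_-d\e_+,\quad \beta_i=\e_-d\e_i,\quad \bar\beta_i=\e_+d\e_i,\quad \omega_{ij}=\e_id\e_j .
\label{forms}
\end{equation}

\section{Hamiltonian formulation}

Let $\Pi,N_i,\bar N_i,M_{ij}$ be the momenta associated with the forms (\ref{forms}). The quadratic Casimir function of the Lorentz group is
\begin{equation}
{\cal C}=\Pi^2+2N_i\bar N_i-\sum_{i<j}M_{ij}^2 .
\end{equation}
Consider the first-order action
\begin{equation}
\int\Big({\bf p}\,d{\bf x}+\Pi\alpha+N_i\beta_i+\bar N_i\bar\beta_i+\sum_{i<j}M_{ij}\omega_{ij}-\phi\,d\sigma\Big),
\label{first}
\end{equation}
where $d\sigma=\tilde\sigma du$, the einbein $\tilde\sigma>0$ is an independent variable, and
\begin{equation}
\phi=\frac{\cal C}{4c}+{\bf p}\e_+-2c\epsilon,\qquad N_i=2c\,\delta_{i1},\qquad M_{ab}=0 .
\label{constraints}
\end{equation}
It is invariant under local $SO(D-3)$ rotations of the $\e_a$. The local null rotations
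\begin{equation}
\e_+\to\e_+,\qquad \e_i\to\e_i+\zeta_i\e_+,\qquad \e_-\to\e_-+\zeta_i\e_i+\tfrac12\zeta^2\e_+,
\label{null}
\end{equation}
accompanied by the coadjoint action on the momenta, preserve (\ref{constraints}) and add $2c\,d\zeta_1$ to the integrand. Hence they are gauge symmetries too.

Varying ${\bf p}$ and $\bar N_i$, we get $d{\bf x}=\e_+d\sigma$ and $\bar\beta_i=\delta_{i1}d\sigma$. Elimination of $\Pi$ and $M_{1a}$ then leaves the integrand
$$
2c(\epsilon\,d\sigma+\beta_1)+c\Big[(\alpha/d\sigma)^2-\sum_a(\omega_{1a}/d\sigma)^2\Big]d\sigma .
$$
Under (\ref{null}) we have $\alpha\to\alpha-\zeta_1d\sigma$ and $\omega_{1a}\to\omega_{1a}-\zeta_ad\sigma$. The gauge $\alpha=\omega_{1a}=0$ therefore fixes $\zeta_i$ uniquely and algebraically. In this gauge the frame obeys (\ref{frenet}) with $\beta_1=Kd\sigma$, and we recover (\ref{action}).

{\it Thus, in any dimension the model is a system on the Lorentz group with the constraints (\ref{constraints}) and $\phi\approx0$.}

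For quantization we fix (\ref{null}) differently:
\begin{equation}
\e_+=r(1,\vec v_0),\qquad \e_-=\frac1{2r}(1,-\vec v_0),\qquad \e_i=(0,\vec v_i),
\label{iwasawa}
\end{equation}
where $r>0$ and $(\vec v_0,\vec v_i)\in SO(D-1)$. Then $\alpha=dr/r$, $\bar\beta_i=r\,\vec v_id\vec v_0$ and $\beta_i=-\vec v_id\vec v_0/2r$. Hence $B_i=r\bar N_i-N_i/2r$ and $M_{ij}$ are the components of the internal angular momentum in the basis $(\vec v_0,\vec v_i)$. In the rest frame, with $B=B_1$ and $w=2c/r$, we obtain
\begin{equation}
4c\phi=\Pi^2+w^2+2wB+\frac\mu w-\sum_aM_{1a}^2-E\approx0 .
\label{classical}
\end{equation}

For $D=3$ we have $B=s$, and (\ref{classical}) agrees with the reduced constraint of \cite{ALN}. It becomes (\ref{cubic}) after the substitution $q=2m/w$, $\pi_q=q\Pi/2c$. Notice that the symplectic form is $2c\,d\pi_q\wedge dq/q^2$, as already found in \cite{NMM}. So $q$ and $\pi_q$ are not canonically conjugate, and (\ref{cubic}) cannot be read as a Schr\"odinger equation in $q$.

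\section{Wave equation}

The wave function $\Psi$ depends on ${\bf p}$ and on a point of the Lorentz group (of its universal covering for $D=3$). The momenta $\Pi,N_i,\bar N_i,M_{ij}$ become $-i$ times the vector fields $X,{\cal N}_i,\bar{\cal N}_i,{\cal M}_{ij}$ dual to (\ref{forms}). The constraints give the Poincar\'e-covariant equations
\begin{equation}
(4c\,{\bf p}\e_+-\Omega-\gamma-E)\Psi=0,\qquad {\cal N}_j\Psi=2ic\,\delta_{j1}\Psi,\qquad {\cal M}_{ab}\Psi=0,
\label{wave}
\end{equation}
where $\Omega=X^2+\{{\cal N}_i,\bar{\cal N}_i\}-\sum_{i<j}{\cal M}_{ij}^2$. The ordering constant $\gamma$ only shifts $\epsilon$. We choose $\gamma=1/4$ for $D=3$ and $4\gamma=(D-2)^2+(D-4)^2$ for $D\geq4$.

The radial part of $\Omega$ is found as in the Kazhdan--Kostant construction of the Toda chain \cite{Kos} (see \cite{Li} for its spin version). We have $[X,{\cal N}_i]={\cal N}_i$ and $[{\cal N}_i,\bar{\cal N}_i]=X$ (no sum), while ${\cal B}_i=\bar{\cal N}_i-{\cal N}_i/2$ generate spatial rotations. Therefore
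$$
\Omega=X^2+(D-2)X+(2{\cal B}_i+{\cal N}_i){\cal N}_i-\sum_{i<j}{\cal M}_{ij}^2 .
$$
The frame (\ref{iwasawa}) is the product of a rotation and the boost $\exp(X\ln r)$. Since $\Omega$ is central, it can be inserted between these factors. There $X$ acts as $r\partial_r$, and ${\cal B}_j,{\cal M}_{jk}$ act on the rotation from the right, as $iB_j,iM_{jk}$. Moving ${\cal N}_j$ through the boost turns it into $iw\delta_{j1}$. We put $\Psi=r^{1-D/2}\psi$ and $\theta=w\partial_w$, and get in the rest frame
\begin{equation}
\theta^2\psi=U\psi,\qquad U=w^2+2wB+\frac\mu w-A-E .
\label{radial}
\end{equation}
Here $A=0$ for $D=3$, and $A=\sum_aM_{1a}^2+(D-4)^2/4$ for $D\geq4$.

We now fix the spin, that is, an irreducible representation of the rotation group. By the Peter--Weyl theorem, $\psi$ takes values in the space of its $SO(D-3)$-invariant vectors, and $A,B$ are finite Hermitian matrices.

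The norm is the time component of the conserved current $\int\e_+|\Psi|^2$. The invariant measure contains the factor $r^{D-3}dr$, so the norm is $\int|\psi|^2dr$. With $y=2/\sqrt w$ and $\varphi=\sqrt y\,\psi$ it is proportional to $\int_0^\infty|\varphi|^2dy$, and (\ref{radial}) reads
\begin{equation}
h\varphi=-\mu\varphi,\qquad h=-\partial_y^2+V,\qquad V=\frac{64}{y^6}+\frac{32B}{y^4}-\frac{4A+4E+\frac14}{y^2}.
\label{h}
\end{equation}
The mass operator is therefore $-h/8c^2$.

The matrix $V$ is bounded below. To prove essential self-adjointness on $C_0^\infty(0,\infty)$, it suffices to exclude square-integrable solutions of (\ref{h}) for one large $\mu$ \cite{RS}. For such a solution $|\varphi|^2$ is convex and integrable, hence nonincreasing, hence bounded away from zero near $y=0$. There we also have $\partial_y^2|\varphi|^2\geq y^{-6}|\varphi|^2$. This gives $|\varphi|^2\geq{\rm const}\cdot y^{-4}$, a contradiction.

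Since $V\to0$ at infinity, the essential spectrum of $h$ is $[0,\infty)$. Since $V$ is also integrable there, Levinson's theorem \cite{Eas} gives, for real $\mu\neq0$, a basis of solutions
\begin{equation}
\varphi=e^{\pm\sqrt\mu\,y}\,(v+o(1)),\qquad y\to\infty,
\label{jost}
\end{equation}
with constant vectors $v$, and these asymptotics may be differentiated. So there are no normalizable solutions with $\mu<0$.

{\it Thus, at fixed spin the mass spectrum is continuous for $m<0$, and consists of isolated real levels for $m>0$.} By covariance of (\ref{wave}), each eigenfunction induces an irreducible unitary representation of the Poincar\'e group.

Let us compare this with (\ref{cubic}). All states with $q>0$ are discrete. The outer region of the cubic potential, into which a resonance would decay, lies at $q<0$ and has the opposite sign of the energy. Its trajectories escape to $y=\infty$, which takes infinite time $x^0$. The well itself can lie at $q<0$ only if all three roots of the cubic are negative, which requires $\epsilon<0$. Only in that case can the resonance picture survive in the massive sector.

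By the min-max principle, the number of levels above a given $\mu\geq0$ is the number of negative directions of the form
\begin{equation}
Q_\mu[\psi]=\int_0^\infty\big[\,|\theta\psi|^2+(\psi,U\psi)\big]\frac{dw}w,\qquad \psi\in C_0^\infty .
\label{Q}
\end{equation}

\section{Hidden symmetry}

For $D=3$ equation (\ref{radial}) is scalar. In this section $D\geq4$, and we first find the matrices $A$ and $B$. Denote $C=[A,B]$.

The rotation algebra gives $[B,[B,A]]=2\sum_a(M_{1a}^2-B_a^2)$. On invariant vectors $B^2+\sum_a(B_a^2+M_{1a}^2)$ equals the Casimir $J^2$ of $SO(D-1)$. Hence, with a constant $\kappa$,
\begin{equation}
[B,C]=\kappa-4A-2B^2 .
\label{r1}
\end{equation}

Let $D\geq5$. By the branching rule \cite{GT}, invariant vectors exist only for the weights $(s_1,s_2,0,\ldots,0)$. There is one of them in each $SO(D-2)$ representation $(j,0,\ldots,0)$ with $|s_2|\leq j\leq s_1$, and on it $\sum_aM_{1a}^2=j(j+D-4)$. So we have an orthonormal basis $u_0,\ldots,u_\ell$ with
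\begin{equation}
Au_k=L_k^2u_k,\qquad L_k=t+k,\qquad t=|s_2|+\frac{D-4}2,\qquad \ell=s_1-|s_2| .
\label{L}
\end{equation}
As a component of an $SO(D-2)$ vector, $B$ changes $j$ by at most one. Its diagonal vanishes, because the rotation by $\pi$ in the plane $(1,2)$ reverses $B$ and multiplies the invariant vector by $(-1)^j$. Choosing phases, we have $Bu_k=b_ku_{k+1}+b_{k-1}u_{k-1}$ with $b_k\geq0$. For $d_k=4L_kL_{k+1}b_k^2$ the diagonal of (\ref{r1}) reads $d_{k-1}-d_k=4L_k^3-\kappa L_k$. Together with $d_{-1}=d_\ell=0$ this determines $\kappa$ and all $d_k$:
\begin{equation}
b_k^2=\frac{(\ell-k)(\ell+k+2t+1)(k+1)(k+2t)}{4L_kL_{k+1}} .
\label{b}
\end{equation}

For $D=4$ we have $A=S_3^2$ and $B=S_1$, the usual matrices of spin $s_1$. The even and odd combinations of the states $S_3=\pm j$ form two invariant blocks, which we treat separately. They have the same form, with $(t,\ell)=(0,s_1)$ and, for $s_1\geq1$, $(t,\ell)=(1,s_1-1)$. Formulae with $t=k=0$ are understood as limits $t\to0$.

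In all cases $L_\ell=s_1+D/2-2$. Since $(L_{k+1}^2-L_k^2)^2=2(L_{k+1}^2+L_k^2)-1$, we also have
\begin{equation}
[A,C]=2\{A,B\}-B .
\label{r2}
\end{equation}
The relations (\ref{r1}), (\ref{r2}) are a special case of the Racah algebra (see, e.g., \cite{GIVZ}).

Let us introduce the operator
\begin{equation}
\begin{gathered}
R=wC\theta+Y,\qquad Y=T-\frac w2\big(C+[A,C]\big)+\frac{w^2}2[B,C],\\
T=A^2+EA-\mu B .
\end{gathered}
\label{R}
\end{equation}
If $\psi$ solves (\ref{radial}), then
\begin{equation}
\theta(R\psi)=(wC+Y)\theta\psi+\big(wCU+(\theta Y)\big)\psi .
\label{dR}
\end{equation}
Differentiating once more, we see that $R\psi$ solves (\ref{radial}) provided
\begin{align}
&wC+2\theta Y+w[C,U]=0,\label{c1}\\
&wC(2U+\theta U)+\theta^2Y+[Y,U]=0.\label{c2}
\end{align}
The first condition holds identically. In the second, the term of order $w^0$ is $\mu C-[T,A]=0$. By the Jacobi identity $[A,[B,C]]=[B,[A,C]]$, the terms of order $w$, $w^2$, $w^3$ are
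$$
\{A,C\}-\tfrac12\big(C+[A,[A,C]]\big),\qquad
3\{B,C\}+\tfrac32[B,[A,C]],\qquad
4C-[B,[B,C]].
$$
They vanish, as one sees by commuting (\ref{r2}) with $A$, (\ref{r2}) with $B$, and (\ref{r1}) with $B$. So $R$ is a symmetry of the wave equation.

Let $\mu>0$. The real solutions of (\ref{radial}) form a $(2\ell+2)$-dimensional symplectic space with respect to the Wronskian $\langle\psi,\chi\rangle=(\psi,\theta\chi)-(\theta\psi,\chi)$. Since $U\to+\infty$ at both ends, the solutions decaying at $w\to0$ and at $w\to\infty$ form Lagrangian subspaces $\Lambda_0$ and $\Lambda_\infty$, continuous in $\mu$. The decay is faster than any power, so $R$ preserves both. The eigenfunctions of the mass operator are the elements of $\Lambda_0\cap\Lambda_\infty$.

We have $w\theta=-(2/y)\partial_y$, and $Y\to T$ as $y\to\infty$. Hence $R$ acts on the amplitudes $v$ in (\ref{jost}) as $T$, both on $\Lambda_0$ and on the quotient by $\Lambda_0$. Its characteristic polynomial is therefore $\det(\lambda-T)^2$. The matrix $T$ is real, symmetric and tridiagonal, with nonzero off-diagonal elements, so its eigenvalues are real and simple. The generalized eigenspaces of $R$ are thus $\ell+1$ planes.

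Further, $C^{\rm T}=-C$ and $Y^{\rm T}=Y+wC$, and by (\ref{c1}) the matrix $wCU+\theta Y$ is antisymmetric. Then (\ref{dR}) gives $\langle R\psi,\psi\rangle=0$ for every solution, that is, $\langle R\psi,\chi\rangle=\langle\psi,R\chi\rangle$. It follows that the planes are mutually skew-orthogonal, hence symplectic, and that $R$ is a number on each of them. An invariant Lagrangian subspace is the sum of its intersections with the planes, so it meets each plane in exactly one line.

{\it Thus, the wave equation splits into $\ell+1$ second-order problems, labelled by the eigenvalues $\lambda$ of the matrix $A^2+EA-\mu B$. Each has, up to a factor, one solution $\psi_0\in\Lambda_0$ and one solution $\psi_\infty\in\Lambda_\infty$. Its levels are nondegenerate and are the roots of the single equation $\langle\psi_0,\psi_\infty\rangle=0$.}

\section{Mass spectrum}

We start by solving (\ref{radial}) at $\mu=0$, where it takes the form
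\begin{equation}
H\psi=E\psi,\qquad H=-\theta^2+w^2+2wB-A .
\label{H}
\end{equation}
For $D\geq4$ we realize $A$ and $B$ on polynomials $f(\xi)$ of degree at most $\ell$:
\begin{equation}
A=(\xi^2-1)\partial_\xi^2+(2t+1)\xi\partial_\xi+t^2,\qquad B=(1-\xi^2)\partial_\xi+\ell\xi .
\label{poly}
\end{equation}
Indeed, the Gegenbauer polynomials $P_k$ of index $t$, normalized by $P_k(1)=1$, obey $AP_k=L_k^2P_k$ and
$$
2L_k\,BP_k=(\ell-k)(k+2t)P_{k+1}+k(\ell+k+2t)P_{k-1}.
$$
This reproduces (\ref{b}) if $u_k$ is a suitable positive multiple of $P_k$.

For any polynomial $f$ we have the operator identity
\begin{equation}
\begin{split}
\big[w^2-(\theta+L_\ell)^2\big]f(\partial_w)&+2w\,(Bf)(\partial_w)-(Af)(\partial_w)\\
&=f(\partial_w)\big[w^2-(\theta+t)^2-L_\ell^2\big].
\end{split}
\label{identity}
\end{equation}
To check it, move all factors $w$ to the right using $wf(\partial_w)=f(\partial_w)w-(\partial_\xi f)(\partial_w)$. The derivatives of $f$ cancel, and both sides become $f(\partial_w)[(1-\partial_w^2)w^2+(3-2t)\partial_ww-(t-1)^2-L_\ell^2]$.

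The Macdonald function satisfies $(w^2-\theta^2){\cal K}_{i\nu}=\nu^2{\cal K}_{i\nu}$. By (\ref{identity}) and the symmetry of $A$ and $B$, the vector $\eta$ defined by
\begin{equation}
(\eta,f)=w^{L_\ell}f(\partial_w)\,w^{-t}{\cal K}_{i\nu}(w)
\label{eta}
\end{equation}
solves (\ref{H}) with $E=\nu^2-L_\ell^2$.

Take first $\nu=0$. The function $w^{-t}{\cal K}_0(w)$ is the Laplace transform of a positive measure on $[1,\infty)$, because ${\cal K}_0=\int_1^\infty e^{-w\xi}(\xi^2-1)^{-1/2}d\xi$ and $t\geq0$. On this half-line $(-1)^kP_k(-\xi)>0$, so the components of $\eta$ obey $(-1)^k\eta_k>0$. For $\psi=\sum_k\eta_kf_k(w)u_k$, integration by parts gives
$$
\int(\psi,(H+L_\ell^2)\psi)\frac{dw}w=\int\sum_k\Big[\eta_k^2|\theta f_k|^2-2wb_k\eta_k\eta_{k+1}|f_k-f_{k+1}|^2\Big]\frac{dw}w\geq0 .
$$
Hence $Q_0\geq0$ if $E+L_\ell^2\leq0$.

For $D=3$ the operator $H=-\theta^2+w^2+2sw$ is the Morse Hamiltonian in the variable $\ln w$. Its continuous spectrum is $[0,\infty)$, and its eigenvalues are $-(s+n+\frac12)^2$ with integer $0\leq n<-s-\frac12$ \cite{Mor}. For $E\leq0$ the negative directions of $Q_0$ are counted by the eigenvalues below $E$.

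{\it Thus, for $D\geq4$ there are no particles with $E+(s_1+D/2-2)^2\leq0$. For $D=3$ and $E\leq0$ the number of particles of spin $s$ is the number of integers $n$ with $0\leq n<-s-\frac12-\sqrt{-E}$.}

In the remaining cases there are values of $k$ with
\begin{equation}
\nu_k^2\equiv E+L_k^2>0
\label{nu}
\end{equation}
(for $D=3$ we put $\ell=k=L_0=0$). Fix one of them and write $\nu=\nu_k>0$. We need a solution $W$ of (\ref{H}) which decays at infinity and behaves at $w\to0$, together with its $\theta$-derivative, as
\begin{equation}
W={\rm Re}\,(a_kw^{i\nu})\,u_k+O(w).
\label{W}
\end{equation}
For $D=3$ it is proportional to $w^{-1/2}W_{-s,i\nu}(2w)$, where $W_{-s,i\nu}$ is the Whittaker function, so that $a_0=2^{i\nu}\Gamma(-2i\nu)/\Gamma(s+\frac12-i\nu)$.

For $D\geq4$ the realization (\ref{poly}) gives
$$
[H,\theta]=-2w^2-2wB,\qquad [H,w\xi]=-2w\xi(\theta+t+1)+2w(1-\xi^2)(\partial_\xi+w).
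$$
So $G_\ell=\theta+w\xi+L_\ell+1$ obeys $(H+2w\xi)G_\ell=G_\ell H$. In other words, it maps solutions with parameter $\ell$ to solutions with parameter $\ell+1$ and the same $t$ and $E$. Take the solution (\ref{eta}) with $\ell$ replaced by $k$, whose $j$-th component is $O(w^{k-j})$, and apply $G_{\ell-1}\cdots G_k$ to it. Since ${\cal K}_{i\nu}={\rm Re}\,[\Gamma(-i\nu)(w/2)^{i\nu}(1+O(w^2))]$, we obtain, up to a real factor, the behaviour (\ref{W}) with
\begin{equation}
a_k=2^{-i\nu}\,\Gamma(-i\nu)\,\frac{\Gamma(L_k-i\nu)}{\Gamma(t-i\nu)}\,\frac{\Gamma(L_\ell+1+i\nu)}{\Gamma(L_k+1+i\nu)} .
\end{equation}

Near the other end we use the function
\begin{equation}
Z={\cal K}_{2i\nu}\big(2\sqrt{\mu/w}\,\big)u_k={\rm Re}\,\big[\Gamma(2i\nu)(w/\mu)^{i\nu}\big]u_k+O(\mu/w),
\label{Z}
\end{equation}
which solves (\ref{radial}) without the terms $w^2+2wB$. We will match the two at $w=\sqrt\mu$, as is done for a scalar problem with two exponential walls \cite{ZZ}. The operator $R$ allows us to control the other components. All estimates below are uniform as $\mu\to0$.

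The eigenvalue $\lambda_0=L_k^2\nu^2$ of $T_0=A^2+EA$ is simple, since the others differ from it by $(L_j^2-L_k^2)(L_j^2+\nu^2)\neq0$. Let $\psi\neq0$ belong to the plane with $\lambda=\lambda_0+O(\mu)$. Denote $f=(\psi,u_k)$ and $\rho^2=\nu^2f^2+(\theta f)^2$.

For $w\leq1$, the equations $R\psi=\lambda\psi$ and (\ref{dR}) show that $(T_0-\lambda_0)\psi$ and $(T_0-\lambda_0)\theta\psi$ are $O(w+\mu)(|\psi|+|\theta\psi|)$. Hence, for $w$ below a fixed small value, all other components of $\psi$ and $\theta\psi$ are $O(w+\mu)\rho$. In particular, $\psi$ is determined by the pair $(f,\theta f)$. The wave equation now gives
\begin{equation}
\theta^2f=(\mu/w-\nu^2)f+O(w)\rho,\qquad \theta\ln\rho=O(w+\mu/w).
\label{scalar}
\end{equation}
For $D=3$ this is immediate.

Normalize $\rho=1$ at $w=\sqrt\mu$, and choose a constant $w_0$ so large that $U>0$ outside the interval $\mu/w_0\leq w\leq w_0$. By (\ref{scalar}) and Gronwall's inequality, $\psi$ is uniformly bounded on this interval. Outside it $|\psi|^2$ is convex in $\ln w$. Therefore $\psi_\infty$ is uniformly bounded for $w\geq\sqrt\mu$, and $\psi_0$ for $w\leq\sqrt\mu$. Over these regions we integrate the identities
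$$
\theta\langle W,\psi_\infty\rangle=\frac\mu w\,(W,\psi_\infty),\qquad
\theta\langle Z,\psi_0\rangle=\big(Z,(w^2+2wB)\psi_0\big),
$$
and find that both Wronskians are $O(\sqrt\mu)$ at $w=\sqrt\mu$. So at this point the pairs $(f,\theta f)$ of $\psi_\infty$ and $\psi_0$ have the directions given by (\ref{W}) and (\ref{Z}), up to $O(\sqrt\mu)$. A level occurs exactly when the two directions coincide:
\begin{equation}
\arg\frac{\Gamma(2i\nu)}{a_k}-\nu\ln\mu+O(\sqrt\mu)=\pi n .
\label{cond}
\end{equation}

The left side is continuous in $\mu$, so there is a root for every large integer $n$. This root is unique. Indeed, the ratio of two roots with the same $n$ would tend to one. In the variable $z=2\sqrt{\mu/w}$ their eigenfunctions are uniformly bounded, and they decay uniformly and exponentially at large $z$, where $U\geq z^2/8$. By (\ref{scalar}), both approach nonzero multiples of ${\cal K}_{2i\nu}(z)u_k$ pointwise, and hence in the norm $\int|\psi|^2z\,dz$. This contradicts their orthogonality.

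It remains to show that only finitely many levels have been missed. We bound the number of negative directions of (\ref{Q}) from above by imposing Neumann conditions at $w=\mu$ and $w=1$. In the two outer regions $U\geq\mu/w-{\rm const}$ and $U\geq w^2/2-{\rm const}$, so they contribute $O(1)$. In the middle region $U\geq-A-E-gw$ with a constant $g>0$. This diagonal potential gives scalar equations solved by Bessel functions of $2\sqrt{gw}$, of order $2i\nu_k$. By Sturm's theorem, the $k$-th equation contributes $(\nu_k/\pi)\ln(1/\mu)+O(1)$ if (\ref{nu}) holds, and $O(1)$ otherwise. The roots of (\ref{cond}) already give this number, up to $O(1)$.

{\it Thus, each $k$ obeying (\ref{nu}) gives an infinite tower of particles with the masses}
\begin{equation}
m_{k,n}=\frac1{8c^2}\exp\Big(\frac{\delta_k-\pi n}{\nu_k}\Big)\Big[1+O\big(e^{-\pi n/2\nu_k}\big)\Big],\qquad n\to\infty,
\label{tower}
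\end{equation}
{\it and these towers contain all but finitely many particles of the given spin.} The phases are, with $\nu=\nu_k$,
\begin{align}
\delta_k&=\arg\frac{2^{i\nu}\,\Gamma(2i\nu)\Gamma(i\nu)\Gamma(L_k+i\nu)\Gamma(L_k+1+i\nu)}{\Gamma(t+i\nu)\,\Gamma(L_\ell+1+i\nu)},& D&\geq4,\label{deltaD}\\
\delta_0&=\arg\frac{2^{-i\nu}\,\Gamma(2i\nu)^2}{\Gamma(s+\frac12+i\nu)},& D&=3 .\label{delta3}
\end{align}
This also completes the proof of the existence criterion. The geometric accumulation is the one familiar for an attractive inverse-square potential \cite{Case}, here the tail of (\ref{h}). For example, for $D=4$ and $\epsilon=0$ there are no scalar particles. The spin $s_1\geq1$ has $2s_1$ towers, two for each of the ratios $e^{-\pi},e^{-\pi/2},\ldots,e^{-\pi/s_1}$.

Finally, consider the heaviest particle of a large spin. Let $s_1\to\infty$ at fixed $s_2$ and $\epsilon$, so that $J$ and $\ell$ are both $s_1+O(1)$. For $D=3$ let $s\to-\infty$, and read $s_1$, $J$ and $\ell$ as $|s|$. We have $\|B\|\leq J$ and $B^2+A+E\leq J^2+{\rm const}$. Hence
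$$
U\geq(w-J)_+^2-J^2-{\rm const}+\mu/w,
$$
where $(\cdot)_+$ is the positive part. There can be no level if $U\geq0$ everywhere, so every level obeys
$$
\mu\leq\max_w\,w\big[J^2+{\rm const}-(w-J)_+^2\big]=\tfrac{32}{27}J^3+O(J).
$$

Conversely, take a vector $v$ with $Bv=-\ell v$; in the realization (\ref{poly}) it is $(1-\xi)^\ell$. Put $\psi=F(\sqrt\ell\,\ln(3w/4\ell))\,v$ with a fixed nonzero $F\in C_0^\infty$. The kinetic term of (\ref{Q}) is $O(\ell)$ relative to $\int|\psi|^2dw/w$. On the support of $\psi$ we have $w\sim4\ell/3$ and
$$
w^2-2\ell w+\frac\mu w=\frac1w\Big[\mu-\tfrac{32}{27}\ell^3+O(\ell^2)\Big].
$$
Since $A\geq0$, the form $Q_\mu[\psi]$ is negative for $\mu=\frac{32}{27}\ell^3-{\rm const}\cdot\ell^2$ with a large enough constant.

{\it Thus, in every dimension the leading Regge trajectory is}
\begin{equation}
m_{\max}=\frac{4s_1^3}{27c^2}\,\big[1+O(1/s_1)\big].
\end{equation}
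For $D=3$ and $\epsilon=0$ the leading term is the mass at which the cubic in (\ref{cubic}) has a double root. The bottom of the well is therefore massive, and this value replaces the tachyonic one quoted in \cite{NMM}.

Notice that for $D=3$ equation (\ref{radial}) is, after a complex shift of $\ln w$, the quantum Seiberg--Witten curve of $SU(2)$ theory with one flavour, whose exact quantization condition is studied in \cite{GHN}. For the second-order problems of Section 4 we do not have such a condition in closed form. We have also not considered the massless and tachyonic solutions of (\ref{wave}), or the stability of the particles in the presence of interactions.

\end{document}
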